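\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The boundary cross theorem with singularities]
{A direct proof of the boundary cross theorem with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be the boundary cross of the bidisc over two subsets of the
unit circle of positive length, and let $M$ be a relatively closed
subset of $W$ that misses the torus and has polar (resp.\ discrete)
fibers. Pflug and Nguy\^en showed that separately holomorphic
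functions on $W\setminus M$ extend to the envelope $\widehat W$ minus
a closed pluripolar (resp.\ analytic) set. We give a short proof in
which the extension is defined by one integral formula. No other
cross theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Boundary cross theorems go back to Malgrange and Zerner. Gonchar
\cite{go} treated open subsets of the boundaries of plane Jordan
domains, and Pflug and Nguy\^en \cite{pn1} passed to measurable
subsets. For interior crosses, Jarnicki and Pflug \cite{jp1,jp3}
allowed pluripolar singularities, building on the work of Chirka and
Sadullaev \cite{cs}. The two theories were joined by Pflug and
Nguy\^en in \cite{pn2}. Their later general theorem \cite{np} relies
on the arguments of \cite{pn2}.

The proof in \cite{pn2} uses three earlier cross theorems, the
continuation theorem of Imomkulov and Khujamov \cite{ik,im}, and
Chirka's theorem \cite{ch} on envelopes of holomorphy. These give
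local extensions, which are then glued along several exhaustions with
the help of level sets of harmonic measure and conformal mappings.

The purpose of this article is to prove the same theorem without any
of these tools. Suppose that $h$ is bounded and holomorphic on the
bidisc, and that $|h|\leq1$ on the boundary of the bidisc outside a
compact set $\Gamma\subset W\setminus M$. We show that
\[
 \lim_{k\to\infty}\ h^{-k}\cdot
 \big(\text{Poisson integral of } fh^k\mathbf 1_\Gamma\big)
\]
exists on $\{|h|>1\}$, does not depend on $h$, and extends $f$. An
argument with determinants then supplies enough functions $h$ to cover
$\widehat W$ up to a pluripolar set. For polar fibers we quote only
textbook facts. For discrete fibers we also use the classical theorem
of Hartogs and Oka on pseudoconcave sets with finite fibers.

Several ingredients have earlier sources. For $M=\varnothing$ the
formula is a variant of the Gonchar--Carleman formula of
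\cite{go,pn1}. Powers of a polynomial that is small on the singular
set underlie the Jacobi--Hartogs series of \cite{cs,ik,im}. Extension
from a boundary to the complement of a hull is familiar for CR
functions \cite{lu}. The row operation in Lemma~\ref{lem_poly} is the
elementary step of Potapov's factorization \cite{po}, and that lemma
is a form of the matrix Szeg\H o theorem \cite{wm}. Minimal singular
sets are used as in \cite{jp2}, and our last step follows Oka's theory
of derived sets of pseudoconcave sets \cite[Chapter~4]{ni}.

\section{Background and statement of the main result}

We follow the notation of \cite{pn2}. Thus $E$ is the open unit disc
and $\mes$ is arc length on $\partial E$. We often write $x=(z,w)$ for
a point of $\C^2$.

\subsection{Harmonic measure and regular points}
For $z\in E$ and a measurable set $A\subset\partial E$ put
\[
 d\mu_z(a):=\frac{1-|z|^2}{|a-z|^2}\,\frac{|da|}{2\pi},\qquad
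 \omega(z,A,E):=\mu_z(\partial E\setminus A).
\]
The harmonic function $\omega(\cdot,A,E)$ has angular limit $0$ at
every density point of $A$, and angular limit $1$ almost everywhere
off $A$. It tends to $1$ without restriction at each point of
$\partial E\setminus\overline A$. Since the Poisson kernel is at most
$2/|a-z|$,
\begin{equation}\label{eq_dist}
 1-\omega(z,A,E)\leq\frac{\mes(A)}{\pi\dist(z,A)}.
\end{equation}

A point $a\in\partial E$ is \emph{locally regular} relative to $A$ if
$\omega(\cdot,A\cap U,E\cap U)$ has angular limit $0$ at $a$ for every
neighborhood $U$ of $a$. The set $A^*$ of these points is exactly the
set of density points of $A$.\footnote{Density points are regular by
\cite[Lemma 4.1]{pn1}. Conversely, $\omega(ra,A,E)\to0$ at a regular
point $a$, and the Poisson kernel at $ra$ is at least $c/(1-r)$ on the
arc of length $2(1-r)$ centered at $a$. The definition above is that
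of \cite{pn1}. In \cite{pn2} the limit is printed without the angular
restriction, although density points are asserted to be regular. The
unrestricted reading gives a smaller set $A^*$, for which (i) and the
existence part of (ii) below hold a fortiori.}

\subsection{Crosses, end-points and angular limits}
Let $D=G=E$, and let $A\subset\partial D$ and $B\subset\partial G$ be
measurable. Put
\begin{align*}
 W&:=\big((D\cup A)\times B\big)\cup\big(A\times(G\cup B)\big),\\
 W^{\mathrm o}&:=(D\times B)\cup(A\times G),\\
 \widehat W&:=\{(z,w)\in D\times G:\ \omega(z,A,E)+\omega(w,B,E)<1\}.
\end{align*}
Let $W^*$ be the cross formed with $A^*,B^*$ in place of $A,B$, so that
\[
 W^{\mathrm o}\cap W^*
 =\big((A\cap A^*)\times G\big)\cup\big(D\times(B\cap B^*)\big).
\]
The fibers of $M\subset W$ are $M_a:=\{w\in G:(a,w)\in M\}$ and
$M^b:=\{z\in D:(z,b)\in M\}$. We use the same notation for other sets.

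A sequence $(z_\nu,w_\nu)\in D\times G$ tends \emph{angularly} to
$(a,w)\in A^*\times G$ if it converges to this point and all $z_\nu$
lie in one Stolz region at $a$. The point is an \emph{end-point} of an
open set if every such sequence eventually lies in that set. The
\emph{angular limit} of a function is its common limit along these
sequences. Points of $D\times B^*$ are treated symmetrically.

\subsection{Statement of the main result}

\begin{mainthm}[Pflug--Nguy\^en \cite{pn2}]
Assume that $\mes(A)>0$ and $\mes(B)>0$. Let $M\subset W$ be
relatively closed and disjoint from $A\times B$, and let all the fibers
$M_a$ $(a\in A)$ and $M^b$ $(b\in B)$ be polar (resp.\ discrete). Then
$\widehat W$ has a relatively closed pluripolar (resp.\ analytic)
subset $\widehat M$, empty when $M$ is empty, for which the following
hold.
\begin{itemize}
\item[(i)] Every point of $(W^{\mathrm o}\cap W^*)\setminus M$ is an
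end-point of $\widehat W\setminus\widehat M$.
\item[(ii)] Let $f:W\setminus M\to\C$ be locally bounded, and
measurable on $A\times B$. Assume, for all $a\in A$ and $b\in B$, that
$f(a,\cdot)$ is holomorphic on $G\setminus M_a$ with angular limit
$f(a,b)$ at $b$, and that $f(\cdot,b)$ is holomorphic on
$D\setminus M^b$ with angular limit $f(a,b)$ at $a$. Then exactly one
function $\hat f\in\cO(\widehat W\setminus\widehat M)$ has angular
limit $f$ at every point of $(W^{\mathrm o}\cap W^*)\setminus M$.
\end{itemize}
\end{mainthm}

\section{Preparatory results}

\subsection{Auxiliary results}
We use freely that a closed pluripolar set has measure zero and does
not disconnect a domain, and that a closed polar set in $\C$ misses
almost every circle with a given center. We also need three classical
theorems.

\begin{thm}[Fekete--Szeg\H o; see {\cite[\S5.5]{ra}}]\label{thm_fekete}
Let $L\subset\C$ be a nonempty compact polar set and let $\eta>0$.
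There is a monic polynomial $p$ of some degree $n\geq1$, with all its
zeros in $L$, such that $|p|<\eta^n$ on $L$.
\end{thm}

\begin{thm}[Luzin--Privalov; see \cite{pr}]\label{thm_privalov}
Let $g$ be holomorphic on a domain $U\subset E$. Suppose that, for all
$a$ in a subset of $\partial E$ of positive measure, $U$ contains the
part near $a$ of each Stolz region at $a$, and $g$ has angular limit
$0$ at $a$. Then $g\equiv0$.
\end{thm}

The usual statement is for Jordan domains with rectifiable boundary.
To get the form above, apply it to the union of truncated Stolz regions
of a fixed size, with vertices in a compact set of positive measure and
small diameter.

\begin{thm}[Hartogs--Oka; see {\cite[Chapter 4]{ni}},
{\cite[Chapter VII]{au}}]\label{thm_oka}
Let $\Delta$ and $\Delta''\Subset\Delta'$ be discs. Let
$X\subset\Delta\times\Delta''$ be relatively closed in
$\Delta\times\Delta'$, with pseudoconvex complement there. If $X_s$ is
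finite for all $s$ in a nonempty open subset of $\Delta$, then $X$ is
analytic.
\end{thm}

\subsection{Polynomials that are small on a fibered set}
The next lemma turns polynomials chosen separately on each fiber into
one polynomial in two variables.

\begin{lem}\label{lem_poly}
Let $K\subset\partial E\times E$ be compact, let $m>n\geq1$ be
integers, and let $T>0$. Suppose that for each $a\in\partial E$ there is
a monic polynomial $p_a$ of degree $n$, with zeros in $E$, such that
$|p_a|<e^{-T}$ on $K_a$. Then for each $z_0\in E$ there is a polynomial
$q(z,w)$, of degree less than $m$ in $w$, such that $|q|\leq1$ on
$\overline E^2$, $|q|\leq e^{-T}$ on $K$, and
\begin{equation}\label{eq_lower}
 \max_{|w|\leq1/2}|q(z_0,w)|\geq12^{-m}e^{-Tn/m}.
\end{equation}
\end{lem}

\begin{proof}
We have $|p_a|\leq2^n$ on $\overline E$. Since $K$ is compact,
$|p_a|<e^{-T}$ on $K_{a'}$ for all $a'$ near $a$. Patch finitely many
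$p_a$ by a partition of unity on $\partial E$, and approximate the
coefficients by trigonometric polynomials. This gives
$P(z,w)=w^n+\sum_{j<n}c_j(z)w^j$, with $c_j\in\C[z,z^{-1}]$, such that
$|P|\leq3^n$ on $\partial E\times\overline E$ and $|P|<e^{-T}$ on $K$.

Choose $N$ such that $z^NP$ is a polynomial. Let $Q(z,w)$ be the column
vector with the $m$ entries
\[
 e^{-T}w^j\quad(0\leq j<n),\qquad z^Nw^jP\quad(0\leq j<m-n).
\]
Its Euclidean norm satisfies
\begin{equation}\label{eq_Q}
 |Q|\leq6^m\ \text{ on }\partial E\times\overline E,\qquad
 |Q|\leq6^me^{-T}\ \text{ on }K.
\end{equation}
Write $Q=R(z)\,(1,w,\dots,w^{m-1})^{\mathrm t}$. The polynomial matrix
$R$ is triangular, and $\det R=e^{-Tn}z^{N(m-n)}$.

If $R(0)$ is singular, multiply $R$ on the left by a constant unitary
matrix so that the first row vanishes at $0$, and divide that row by
$z$. The new matrix is again polynomial, and $|Q|$ is unchanged for
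$|z|=1$. The determinant is divided by $z$ and multiplied by a constant
of modulus one. After $N(m-n)$ such operations, \eqref{eq_Q} still
holds and $|\det R|\equiv e^{-Tn}$.

By Hadamard's inequality, some row of $R(z_0)$ now has length at least
$e^{-Tn/m}$. Let $q$ be $6^{-m}$ times the corresponding entry of $Q$.
The upper bounds follow from \eqref{eq_Q} and the maximum principle.
Parseval's identity on $|w|=1/2$ gives \eqref{eq_lower}.
\end{proof}

\section{Extension across the singularities}

From now on the hypotheses of the Main Theorem are in force, and $f$ is
as in (ii). Discrete fibers are polar, so the two cases need not yet be
separated. For a compact set $\Gamma\subset W\setminus M$, let
$f_\Gamma$ be the bounded function equal to $f$ on $\Gamma$ and to $0$
elsewhere. It is measurable on $(\partial E)^2$, because
$\Gamma\cap(\partial E)^2\subset A\times B$.

We begin with an approximate mean value property.

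\begin{lem}\label{lem_mean}
There is a constant $C=C(f,\Gamma)$ with the following property. Let
$b\in\partial E$ and $g\in H^\infty(E)$, and suppose that $|g|\leq1$ on
$E\setminus\Gamma^b$. Then
\[
 \Big|\int f_\Gamma(a,b)g(a)\,d\mu_z(a)-f_\Gamma(z,b)g(z)\Big|\leq C,
 \qquad z\in E.
\]
The same holds with the two variables exchanged.
\end{lem}

\begin{proof}
Choose a smooth function $\chi:\C^2\to[0,1]$ equal to $1$ near
$\Gamma$, whose support is compact, misses $M$, and is so close to
$\Gamma$ that $|f|\leq C_0$ on $W\cap\operatorname{supp}\chi$. If
$b\notin B$, then $f_\Gamma(\cdot,b)=0$, so let $b\in B$.

The function $u:=\chi(\cdot,b)f(\cdot,b)g$, extended by $0$ across
$M^b$, is smooth and bounded on $E$. Off $\Gamma^b$ we have
$|u|\leq C_0$. As $\partial\chi/\partial\bar z$ vanishes on $\Gamma$,
we also have
$|\partial u/\partial\bar z|\leq C_0\sup|\partial\chi/\partial\bar z|$
on $E$. Subtracting from $u$ the Cauchy transform of
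$\partial u/\partial\bar z$ over $E$, we obtain $v\in H^\infty(E)$ with
$|u-v|\leq C_1$, where $C_1$ is independent of $b$ and $g$. Hence
\[
 |f_\Gamma(\cdot,b)g-v|\leq C_0+C_1\quad\text{on }E.
\]
This inequality also holds at almost every $a\in\partial E$. Indeed, if
$(a,b)\in\Gamma$, then $u$ has radial limit $f(a,b)g(a)$ whenever
$g(a)$ exists. If $(a,b)\notin\Gamma$, then $|u|\leq C_0$ near $a$.
Since $v(z)=\int v\,d\mu_z$, we may take $C=2(C_0+C_1)$.
\end{proof}

Let $\cH$ be the algebra of finite sums of products $g_1(z)g_2(w)$ with
$g_1,g_2\in H^\infty(E)$, and let $\|\cdot\|$ be the supremum norm on
$E^2$. By Fatou's theorem, each $h\in\cH$ has slices
$h(\zeta,\cdot),h(\cdot,\zeta)\in H^\infty(E)$ for almost all
$\zeta\in\partial E$, and their boundary values agree almost everywhere
on $(\partial E)^2$. Let $\cH_\Gamma$ be the set of $h\in\cH$ such
that, for almost all $\zeta\in\partial E$,
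\[
 |h(\zeta,\cdot)|\leq1\ \text{ on }E\setminus\Gamma_\zeta,\qquad
 |h(\cdot,\zeta)|\leq1\ \text{ on }E\setminus\Gamma^\zeta.
\]
Such an $h$ satisfies $|h|\leq1$ almost everywhere on
$(\partial E)^2\setminus\Gamma$. The set $\cH_\Gamma$ is closed under
multiplication and increases with $\Gamma$. Define the open set
\[
 \Omega:=\bigcup_{\Gamma}\ \bigcup_{h\in\cH_\Gamma}
 \{x\in E^2:\ |h(x)|>1\},
\]
which does not depend on $f$. For $x=(z,w)\in E^2$ and $H\in\cH$ with
$H(x)\neq0$, put
\[
 I_x(H):=\frac1{H(x)}\iint f_\Gamma(a,b)H(a,b)\,d\mu_z(a)\,d\mu_w(b).
\]

\begin{prop}\label{prop_formula}
There is a function $F\in\cO(\Omega)$ such that, for every $\Gamma$,
every $h\in\cH_\Gamma$ and every $k\geq1$,
\begin{equation}\label{eq_F}
 |F(x)-I_x(h^k)|\leq\frac{4C\|h\|}{|h(x)|^k\,(|h(x)|-1)}
 \qquad\text{when }|h(x)|>1.
\end{equation}
\end{prop}

\begin{proof}
Let $H\in\cH_\Gamma$ and $g\in\cH$, with $H(x)g(x)\neq0$. Write
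\[
 g(a,b)-g(x)=[g(a,b)-g(z,b)]+[g(z,b)-g(z,w)].
\]
Each bracket is bounded by $2\|g\|$. The first vanishes at $a=z$ and
the second at $b=w$. Multiply by $f_\Gamma H$ and integrate, applying
Lemma~\ref{lem_mean} in the variable $a$ to the first term and in the
variable $b$ to the second. We obtain
\begin{equation}\label{eq_key}
 |I_x(Hg)-I_x(H)|\leq\frac{4C\|g\|}{|H(x)g(x)|}.
\end{equation}
If $h\in\cH_\Gamma$ and $|h(x)|>1$, summing a geometric series gives
\begin{equation}\label{eq_sum}
 |I_x(Hh^l)-I_x(H)|\leq\frac{4C\|h\|}{|H(x)|\,(|h(x)|-1)},
 \qquad l\geq1.
\end{equation}
Taking $H=h^k$, we see that $F(x):=\lim_kI_x(h^k)$ exists and satisfies
\eqref{eq_F}.

The limit does not depend on the choices. Enlarging $\Gamma$ changes
$I_x(h^k)$ by $O(|h(x)|^{-k})$, so two functions $h,\tilde h$ with
$|h(x)|,|\tilde h(x)|>1$ may be taken in the same $\cH_\Gamma$. By
\eqref{eq_sum}, both $I_x(h^k)$ and $I_x(\tilde h^k)$ differ from
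$I_x(h^k\tilde h^k)$ by a quantity tending to $0$.

Finally, take $H=h^k$ and $g(a,b)=(1-\bar za)(1-\bar wb)$ in
\eqref{eq_key}. It follows that $F$ is the locally uniform limit, on
$\{|h|>1\}$, of the holomorphic functions
\[
 x\longmapsto\frac1{4\pi^2h(x)^k}\iint
 \frac{f_\Gamma(a,b)h(a,b)^k}{(1-z\bar a)(1-w\bar b)}\,|da|\,|db|.
 \qedhere
\]
\end{proof}

We now construct functions $h$. Let $A_0\subset A$ and $B_0\subset B$
be compact sets of positive measure, and let $0<\epsilon<1$. Choose
$\phi,\psi\in\cO(E)$ with $\Re\phi=\omega(\cdot,A_0,E)$ and
$\Re\psi=\omega(\cdot,B_0,E)$, and put
\begin{gather*}
 \rho(z,w):=\Re\phi(z)+\Re\psi(w),\\
 \widetilde A:=A_0\cup\{\Re\phi\leq1-\epsilon\},\qquad
 \widetilde B:=B_0\cup\{\Re\psi\leq1-\epsilon\},\\
 K':=M\cap(A_0\times\widetilde B),\qquad
 K'':=M\cap(\widetilde A\times B_0).
\end{gather*}
The sets $\widetilde A$ and $\widetilde B$ are compact, because
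$\Re\phi\to1$ at each point of $\partial E\setminus A_0$, and similarly
for $\psi$. Hence $K'$ and $K''$ are compact. As $M$ misses
$A\times B$, we have $K'\subset\partial E\times E$ and
$K''\subset E\times\partial E$.

\begin{lem}\label{lem_h}
Let $T>0$, and let $q$ be a polynomial with $|q|\leq1$ on
$\overline E^2$ and $|q|\leq e^{-T}$ on $K'\cup K''$. Put
\begin{align*}
 h(z,w)&:=q(z,w)\,e^{T(1-\epsilon-\phi(z)-\psi(w))},\\
 \Gamma&:=\big((A_0\times\widetilde B)\cup(\widetilde A\times B_0)\big)
 \cap\{|q|\geq e^{-T(1-\epsilon)}\}.
\end{align*}
Then $\Gamma$ is a compact subset of $W\setminus M$ and
$h\in\cH_\Gamma$. In particular,
\begin{equation}\label{eq_outside}
 \tfrac1T\log|q|\leq\rho-1+\epsilon\quad\text{on }E^2\setminus\Omega.
\end{equation}
\end{lem}

\begin{proof}
The set $\Gamma$ misses $M$ because $e^{-T}<e^{-T(1-\epsilon)}$. For
almost all $a\in\partial E$, the boundary value of $\Re\phi$ is $0$ if
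$a\in A_0$ and $1$ otherwise. For such $a$, the inequality $|h(a,w)|>1$
forces $a\in A_0$, $w\in\widetilde B$ and
$|q(a,w)|>e^{-T(1-\epsilon)}$. Thus $(a,w)\in\Gamma$. The other slices
are treated in the same way.
\end{proof}

\begin{prop}\label{prop_limit}
Every point of $(W^{\mathrm o}\cap W^*)\setminus M$ is an end-point of
$\Omega\cap\widehat W$, and $F$ has angular limit $f$ there.
\end{prop}

\begin{proof}
By symmetry, consider $(a_0,w_0)$ with $a_0\in A\cap A^*$ and
$w_0\in G\setminus M_{a_0}$. Choose $B_0$ and $\epsilon$ with
$\omega(w_0,B_0,E)<1-2\epsilon$. The set
$L:=M_{a_0}\cap\widetilde B$ is compact and polar, and $w_0\notin L$.
There are $T>0$ and a polynomial $q(w)$ such that
\[
 |q|\leq1\text{ on }\overline E,\qquad |q|<e^{-T}\text{ on }L,\qquad
 |q(w_0)|\geq e^{-\epsilon T}.
\]
Indeed, if $L$ is empty, take $q=1$ and $T=1$. Otherwise define
$\tau>0$ by $2e^{-\epsilon\tau}=\dist(w_0,L)$, apply
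Theorem~\ref{thm_fekete} with $\eta=e^{-\tau}$, and take $q=2^{-n}p$
and $T=n\tau$.

Next let $A_0$ consist of $a_0$ and, for each $l\geq l_0$, a compact
subset of $A\cap\{2^{-l-1}<|a-a_0|\leq2^{-l}\}$ that omits measure at
most $4^{-l}$. Then $A_0$ is compact and has $a_0$ as a density point.
By \eqref{eq_dist}, $\widetilde A$ shrinks to $\{a_0\}$ as
$l_0\to\infty$. Since $M$ is closed in $W$, for large $l_0$ we have
$K''=\varnothing$ and $|q|<e^{-T}$ on $K'$. Lemma~\ref{lem_h} now gives
$\Gamma$ and $h=h_1(z)h_2(w)\in\cH_\Gamma$, where
\[
 h_1:=e^{-T\phi},\qquad h_2:=q\,e^{T(1-\epsilon-\psi)}.
\]
Note that $|h_2(w_0)|>1$, and that $|h_2|\leq1$ on
$E\setminus\Gamma_{a_0}$.

Let $x_\nu=(z_\nu,w_\nu)$ tend angularly to $(a_0,w_0)$. Then
$\Re\phi(z_\nu)\to0$, so $|h_1(z_\nu)|\to1$. For large $\nu$ we
therefore have $x_\nu\in\Omega\cap\widehat W$, which is the first
assertion. We also have $z_\nu\in\widetilde A$ for large $\nu$. By the
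form of $\Gamma$ and the hypothesis on $f$, it follows that
$f_\Gamma(z_\nu,b)\to f_\Gamma(a_0,b)$ for every $b\in\partial E$.

Fix $k$ and consider the uniformly bounded functions
\[
 \Phi_\nu(b):=h_1(z_\nu)^{-k}\int f_\Gamma(a,b)h(a,b)^k\,d\mu_{z_\nu}(a).
\]
Lemma~\ref{lem_mean} gives
$\limsup_\nu|\Phi_\nu(b)-f_\Gamma(a_0,b)h_2(b)^k|\leq C$ for almost all
$b$. Moreover,
$\int\Phi_\nu\,d\mu_{w_\nu}=h_2(w_\nu)^kI_{x_\nu}(h^k)$, and the
densities of $\mu_{w_\nu}$ converge uniformly. By Fatou's lemma,
\[
 \limsup_\nu\Big|h_2(w_\nu)^kI_{x_\nu}(h^k)
 -\int f_\Gamma(a_0,b)h_2(b)^k\,d\mu_{w_0}(b)\Big|\leq C.
\]
By Lemma~\ref{lem_mean} again, the last integral is within $C$ of
$f(a_0,w_0)h_2(w_0)^k$. Together with \eqref{eq_F}, this yields
\[
 \limsup_\nu|F(x_\nu)-f(a_0,w_0)|
 \leq\Big(2C+\frac{4C\|h\|}{|h_2(w_0)|-1}\Big)|h_2(w_0)|^{-k}.
\]
It remains to let $k\to\infty$.
\end{proof}

\section{Proof of the Main Theorem}

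Put $S:=\widehat W\setminus\Omega$, a relatively closed subset of
$\widehat W$. The first two steps below settle the polar case. The last
two show that $\widehat M$ is analytic in the discrete case.

\smallskip
\noindent\textbf{Step 1.} \emph{There is an integrable plurisubharmonic
function $u$ on $E^2$ with $u=-\infty$ on $S$. If $M=\varnothing$, then
$S=\varnothing$.}
\smallskip

Exhaust $A$ and $B$, up to null sets, by increasing sequences of
compact sets $A_j$ and $B_j$ of positive measure. Fix $j\geq2$, and let
$\rho_j,K',K''$ correspond to $A_j,B_j$ and $\epsilon=1/j$.

By Theorem~\ref{thm_fekete}, for each $a\in\partial E$ there is a
nonconstant monic polynomial $p$ with zeros in $E$ and
$|p|<e^{-j^2\deg p}$ on $K'_a$. (Take $p(w)=w$ if the fiber is empty.)
By compactness, finitely many such polynomials serve for all $a$. The
same is true of the horizontal fibers of $K''$. Passing to powers, we
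may assume that all these polynomials have the same degree $n$.

Apply Lemma~\ref{lem_poly} with $T=j^2n$, $m=jn$ and $z_0=0$, first to
$K'$ and then, with the variables exchanged, to $K''$. This gives
polynomials $q'$ and $q''$. The plurisubharmonic function
$\frac1T\log|q'|$ is nonpositive on $E^2$. By \eqref{eq_lower}, it is
at least $-(1+\log12)/j$ at some point $(0,w_j)$ with $|w_j|\leq1/2$.
Move this point to the origin by a M\"obius map in $w$, whose
derivative has modulus at least $1/3$ on $E$. The submean value
inequality then shows that $\frac1T\log|q'|$ has norm $O(1/j)$ in
$L^1(E^2)$. The same holds for $q''$, and hence for
$u_j:=\frac1T\log|q'q''|$.

Thus $u:=\sum_{l\geq1}u_{2^l}$ is integrable and plurisubharmonic. For
$(z,w)\in S$, inequality \eqref{eq_outside} with $q=q'q''$ gives
\[
 u_j(z,w)\leq\rho_j(z,w)-1+\tfrac1j\ \longrightarrow\
 \omega(z,A,E)+\omega(w,B,E)-1<0,
\]
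so $u(z,w)=-\infty$. If $M=\varnothing$, we may use $q=1$ in
\eqref{eq_outside}, and the same limit shows that $S$ is empty.

\smallskip
\noindent\textbf{Step 2.} \emph{Construction of $\widehat M$, and proof
of \textup{(i)} and \textup{(ii)}.}
\smallskip

Let $\widehat M$ be the set of points of $S$ having no neighborhood to
which the functions $F|_{\widehat W\setminus S}$, for all $f$ as in
(ii), extend holomorphically. It is relatively closed and pluripolar.
Since $S$ is nowhere dense, each of these functions extends to some
$\hat f\in\cO(\widehat W\setminus\widehat M)$.
Proposition~\ref{prop_limit} gives (i) and the existence part of (ii).

For uniqueness, let $g\in\cO(\widehat W\setminus\widehat M)$ have
angular limit $0$ on $(W^{\mathrm o}\cap W^*)\setminus M$. By Fubini's
theorem, almost every $w\in G$ has two properties: $\widehat M^w$ is
polar, and $(a,w)\notin M$ for almost all $a\in A$. Fix such a $w$, put
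$c:=1-\omega(w,B,E)$, and let $U$ be a component of
$\{\omega(\cdot,A,E)<c\}$.

The function $v$ equal to $c-\omega(\cdot,A,E)$ on $U$ and to $0$
elsewhere on $E$ is bounded, subharmonic, and positive on $U$. By
Fatou's lemma, $\limsup_{r\to1}v(ra)>0$ for $a$ in a set of positive
measure. Almost every such $a$ lies in $A\cap A^*$ and satisfies
$(a,w)\notin M$. By (i), every sufficiently short Stolz region at $a$
of a given aperture lies in
$\{\omega(\cdot,A,E)<c\}\setminus\widehat M^w$. It is connected and
meets $U$, so it lies in the domain $U\setminus\widehat M^w$.
Theorem~\ref{thm_privalov} gives $g(\cdot,w)=0$ on this domain. By
continuity, $g\equiv0$.

\smallskip

Assume from now on that the fibers of $M$ are discrete. Let
$Y\subset\widehat M$ be the relatively closed set of points near which
$\widehat M$ is not analytic. We shall use the following criterion.
\begin{itemize}
\item[$(*)$] \emph{Let $(s,t)$ be local holomorphic coordinates centered
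at $p\in\widehat W$. Suppose that the fiber of $\widehat M$ over $s=0$
is polar. Suppose also that its fibers are analytic for all $s$ in an
open set having $0$ in its closure. Then $p\notin Y$.}
\end{itemize}
Indeed, some small circle $\{s=0,\ |t|=\delta\}$ misses $\widehat M$.
So there is a coordinate bidisc $V=\Delta\times\Delta'$ about $p$ in
which $\widehat M$ stays away from $\Delta\times\partial\Delta'$. The
analytic fibers in $V$ are then compact, hence finite. Moreover,
$V\setminus\widehat M$ is pseudoconvex. For if all functions holomorphic
on it continue to a ball $V'\subset V$, then every $\hat f$ extends to
$V'$, because $V'\setminus\widehat M$ is connected, and so $V'$ misses
$\widehat M$. Theorem~\ref{thm_oka} now proves $(*)$.

Suppose, for a contradiction, that $Y$ contains a point $x_0$.

\smallskip
\noindent\textbf{Step 3.} \emph{We can choose $A_0,B_0,\epsilon$ so that
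$\rho(x_0)<1-4\epsilon$ and $Y\cap\{\rho<1-3\epsilon\}$ is relatively
compact in $E^2$.}
\smallskip

Start with any choice for which $\rho(x_0)<1-4\epsilon$. The fibers
$K'_a$ and $(K'')^b$ are finite. The set of $a$ with $\#K'_a>n$ is
$\sigma$-compact and decreases to the empty set as $n\to\infty$, and
likewise for $K''$. Replace $A_0$ and $B_0$ by compact subsets of almost
the same measure, which can only shrink $K'$ and $K''$. We may thus
assume that all these fibers have at most $n$ points, for some
$n\geq1$. The hypothesis of Lemma~\ref{lem_poly} then holds with this
$n$ and \emph{every} $T$.

Fix $m>n/\epsilon$, and fix $0<r<1$ with $K'\subset\{|w|\leq r\}$ and
$K''\subset\{|z|\leq r\}$. Let $r^\epsilon<|z_0|<1$. For $N\geq1$ put
$T:=N\log(1/r)$, and let $q_N$ be given by Lemma~\ref{lem_poly} for
$K'$ and $z_0$. The polynomial $z^Nq_N$ satisfies the hypothesis of
Lemma~\ref{lem_h}, and $|z_0|^N>e^{-\epsilon T}$. Hence
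\eqref{eq_outside} gives
\[
 |q_N(z_0,w)|\leq e^{-\epsilon T}\quad\text{whenever }
 (z_0,w)\in S\cap\{\rho<1-3\epsilon\}.
\]
If there were $m$ such points $w$, Lagrange interpolation would give
$\max_{|w|\leq1/2}|q_N(z_0,w)|=O(e^{-\epsilon T})$ as $N\to\infty$. This
contradicts \eqref{eq_lower}, since $n/m<\epsilon$.

So $\widehat M\cap\{\rho<1-3\epsilon\}$ has finite vertical fibers over
$|z|>r^\epsilon$, and by $(*)$ it is analytic there. By symmetry it is
also analytic where $|w|>r^\epsilon$. This proves Step 3.

\smallskip
\noindent\textbf{Step 4.} \emph{Completion of the discrete case.}
\smallskip

Put $\theta(x):=-\rho(x)+\tau|x|^2+\ell(x)$, where $\tau>0$ and the real
linear function $\ell$ are so small that $|\theta+\rho|<\epsilon/2$ on
$E^2$. Since $Y$ has measure zero, so has its image under the gradient
of $\rho-\tau|x|^2$. We can therefore choose $\ell$ so that
$d\theta\neq0$ on $Y$. The set $\{\theta\geq\theta(x_0)\}$ is closed in
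$E^2$ and contained in $\{\rho<1-3\epsilon\}\subset\widehat W$. By Step
3 its intersection with $Y$ is compact. Hence $\theta|_Y$ attains its
maximum at some point $p$.

The function $\theta(x)-\theta(p)-\tau|x-p|^2$ is pluriharmonic. It is
the real part of a holomorphic function $s$ with $s(p)=0$ and
$ds(p)\neq0$. Let $t$ be one of the two components of $x-p$, chosen so
that $(s,t)$ are coordinates near $p$. On $Y$ we have
$\Re s\leq-\tau|t|^2$, and so
\[
 \Re(s+\lambda t^2)\leq0\quad\text{on }Y,\qquad|\lambda|<\tau.
\]
In a small coordinate neighborhood of $p$, the discs
$\{s+\lambda t^2=0\}$, $|\lambda|<\tau$, cover a set with nonempty
interior. The function $u$ of Step 1 is therefore not identically
$-\infty$ on one of them, and that disc meets $\widehat M$ in a polar
set. For this $\lambda$ put $s':=s+\lambda t^2$. The fibers of
$\widehat M$ over $\Re s'>0$ are analytic, because they miss $Y$.
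Applying $(*)$ in the coordinates $(s',t)$ gives $p\notin Y$, a
contradiction.

Thus $Y=\varnothing$, and $\widehat M$ is analytic. \hfill$\square$

\end{document}
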